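\documentclass{elsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{frontmatter}
\title{Radiationless soliton excitations in an inhomogeneous DNA double helix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an open state can cross a localized inhomogeneity of the DNA double helix without losing energy. In the plane-base rotator model the open state is a kink of the equation $I(z)\Psi_{tt}-[f(z)\Psi_z]_z+h(z)\sin\Psi=0$, where $I$, $f$ and $h$ describe the inertia of the bases, the stacking energy and the hydrogen bonding energy. These coefficients tend to one exponentially. They may have jumps and need be neither weakly nor slowly varying. We prove that a kink of speed $v\in(0,1)$ can be transmitted elastically if and only if $f\,[v^2I+(1-v^2)h]\equiv1$, and that it is never reflected elastically. In particular, every inhomogeneity in the stacking energy alone is inelastic at every speed, and a kink that emerges from it is strictly slower and wider than the incident one. The proof continues a radiationless solution to complex times and shows that its singular set reduces to one point in each period strip.
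\end{abstract}
\end{frontmatter}

\section{Introduction}
Transcription and replication require the base pairs of DNA to open locally, and much work has gone into describing such open states as nonlinear waves. Englander and his co-workers \cite{Eng} proposed that they are solitons of the rotational motion of the bases. Yomosa \cite{Yom} and Takeno and Homma \cite{TH} developed this idea into the plane-base rotator model, in which the open state is a sine-Gordon kink, while Peyrard and Bishop \cite{PB} treated the stretching of the hydrogen bonds. Real chains are not uniform, and Salerno \cite{Sal} studied numerically how the base sequence acts on the kink. Daniel and Vasumathi \cite{DV} introduced a site-dependent stacking energy $f=1+\epsilon g$. For a localized and a periodic $g$ they found, to first order in $\epsilon$, that the kink keeps its width and gains speed. In that calculation $g$ is evaluated at the co-moving coordinate, so it does not describe what remains of the kink after it has passed a fixed inhomogeneity.

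The passage itself has been studied mainly for Josephson junctions. McLaughlin and Scott \cite{MS} and Kivshar and Malomed \cite{KM} computed the radiation from weak impurities by formal perturbation theory. Fei, Kivshar and V\'azquez \cite{FKV}, Piette and Zakrzewski \cite{PZ} and Gatlik, Dobrowolski and Kevrekidis \cite{GDK} studied transmission, capture and reflection by simulations and collective coordinates. Rigorous results exist for a finite-dimensional reduction \cite{GGS}, and for the Cauchy problem and the static states of a point impurity \cite{MP}. For generalized Korteweg--de Vries and Schr\"odinger equations, Mu\~noz \cite{Mun} proved that a class of slowly varying media is inelastic, following the work of Martel and Merle \cite{MM} on soliton collisions. Radiation is not inevitable, however: there are integrable variable-mass models \cite{Kun} and integrable defects across which the field jumps \cite{BCZ,ABCO}. To our knowledge it has remained open whether a strong or specially shaped localized inhomogeneity can be transparent to a kink.

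In this paper we answer that question for all speeds and without a small parameter. We allow the inertia and the hydrogen bonding to vary together with the stacking, and we find all the transparent chains. Several of our tools come from other problems. B\"acklund coordinates near a kink were used in \cite{HW,MuP}. Exponential series and complex singularities appear in the rigidity theory of breathers \cite{Kic,BMW,Den}, and Laurent expansions about a moving pole in the Painlev\'e test \cite{WTC}. Rescaling towards a singular curve is a standard method in blow-up theory \cite{CF,MZ}, and we select the scales by a doubling argument as in \cite{PQS}.

Section 2 presents the model and states the result. Section 3 gives the proof, and section 4 contains our conclusions. The estimates at real times are carried out in the Appendices.

\section{Inhomogeneous rotator model and the matching condition}
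Let complementary bases rotate in opposite directions in the plane normal to the helical axis $z$, and let $\Psi$ be their relative angle. In the continuum limit, and in dimensionless units, the energy of the chain is
\begin{equation}
E=\int\Big[\tfrac12I(z)\Psi_t^2+\tfrac12f(z)\Psi_z^2+h(z)(1-\cos\Psi)\Big]dz ,
\end{equation}
and the equation of motion is
\begin{equation}
I\Psi_{tt}-(f\Psi_z)_z+h\sin\Psi=0. \label{model}
\end{equation}
The model of \cite{DV} is the case $I=h=1$. We assume that $I,f,h$ are bounded below by a positive constant and are piecewise $C^1$, with finitely many break points at which they or their derivatives may jump. We also assume that $I-1$, $f-1$, $h-1$ and their derivatives decay exponentially as $|z|\to\infty$. Solutions are weak solutions of finite energy, continuous in time in the energy norm. They are global and conserve $E$.

For $|v|<1$ put
\[
\gamma=(1-v^2)^{-1/2},\qquad \mu=\gamma v,\qquad K(\xi)=4\arctan e^{\xi}.
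\]
The homogeneous chain has the soliton $K(\mu t-\gamma z)$, of width $1/\gamma$ and energy $8\gamma$. Its state at $t=0$ is ${\bf K}_v=(K(-\gamma z),\mu K'(-\gamma z))$. We call it a kink; the symmetry $\Psi\to2\pi-\Psi$ covers the other polarity. A solution is a \emph{pure kink of velocity $v$} as $t\to-\infty$, or as $t\to+\infty$, if in that limit
\begin{equation}
\inf_{y}\big\|(\Psi,\Psi_t)(t)-{\bf K}_v(\cdot-y)\big\|_{H^1\times L^2}\to0. \label{pure}
\end{equation}
No rate of convergence is assumed, and nothing is assumed about the path of the kink. The scattering is \emph{elastic} if the solution is a pure kink in both limits. By conservation of energy the final velocity is then $v$ (transmission) or $-v$ (reflection).

Some chains are transparent. Since $K''=\sin K$, substitution shows that
\begin{equation}
\Psi=K\Big(\mu(t-t_0)-\gamma\int_0^z\frac{dz'}{f(z')}\Big) \label{exact}
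\end{equation}
solves Eq.~(\ref{model}) when the coefficients satisfy the matching condition
\begin{equation}
f(z)\big[v^2I(z)+(1-v^2)h(z)\big]\equiv1 . \label{match}
\end{equation}
Identities between coefficients are understood away from the break points. Our result is that this elementary example is the only one.

\medskip\noindent{\bf Theorem.} {\it Let $0<v<1$.

(i) Elastic transmission at speed $v$ occurs if and only if (\ref{match}) holds. The solution is then given by (\ref{exact}).

(ii) Elastic reflection never occurs.

(iii) Suppose that (\ref{match}) fails and that $\Psi$ is a pure kink of velocity $v$ as $t\to-\infty$. Suppose that a kink of velocity $v'$ emerges, in the sense that $(\Psi,\Psi_t)(t,\cdot+y(t))\to{\bf K}_{v'}$ in $H^1\times L^2$ on bounded intervals as $t\to+\infty$, with $|y(t)|\to\infty$. Then $|v'|<v$.}
\medskip

For the proof we introduce the travel time $x=\int_0^z\sqrt{I/f}\,dz'$ and write $u(t,x)=\Psi$. Eq.~(\ref{model}) becomes
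\begin{equation}
u_{tt}-\rho^{-1}(\rho u_x)_x+m\sin u=0,\qquad \rho=\sqrt{If},\quad m=h/I. \label{ueq}
\end{equation}
Between break points we put $\beta=\rho'/\rho$, which is bounded and integrable. Below, $C$ and $\delta$ denote large and small positive constants that may change from line to line.

\section{Effect of an inhomogeneity of arbitrary strength on the open state}
Up to the end of the proof of (i), $u$ is an elastically transmitted solution with speed $v$. We shall define the size $R(x)$ of its singular set in the complex $t$-plane. We show that $R$ is small far to the left and just beyond any half-line on which it vanishes, and then that such smallness forces it to vanish. This gives $R\equiv0$, which implies (\ref{match}).

\subsection{The tails of a radiationless soliton}
Put $\tau=t-x/v$. In Appendix A we show that there are constants $\tau_\pm$ such that
\begin{equation}
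\big|u-K(\mu(\tau-\tau_\pm))\big|\le Ce^{-\delta(|\tau|+|x|)}\qquad\text{for }\pm x\ge0. \label{expo}
\end{equation}
In the rest of section 3 we measure $t$ and $x$ in units of $1/\mu$ and write $m$ for $m/\mu^2$. Eq.~(\ref{ueq}) keeps its form, $m\to v^{-2}-1$ at infinity, and (\ref{match}) reads
\begin{equation}
\rho\sqrt{1+m}=1/v. \label{match2}
\end{equation}
In Appendix B we deduce from (\ref{expo}) that ahead of the kink, for $\tau<-C$,
\begin{equation}
u(t,x)=-i\phi(t+i\pi/2,x),\qquad \phi(t,x)=\sum_{n=1,3,\dots}b_n(x)e^{nt}, \label{series}
\end{equation}
where
\begin{equation}
b_n\ge0,\qquad b_n'\le0,\qquad b_n+|b_n'|\le C^ne^{-nx/v}. \label{signs}
\end{equation}
The functions $b_n$ and $\rho b_n'$ are continuous, and between break points $\phi$ satisfies
\begin{equation}
\phi_{xx}+\beta\phi_x-\phi_{tt}=m\sinh\phi. \label{sinh}
\end{equation}
The same result applies to $2\pi-u(-t,-x)$. It shows that behind the kink, for $\tau>C$, we have $u(t,x)=-i\phi^*(t+i\pi/2,x)$ with
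\begin{equation}
\phi^*=2\pi i+\sum_{n=1,3,\dots}b_n^*(x)e^{-nt},\qquad |b_n^*|+|b_n^{*\prime}|\le C^ne^{nx/v}. \label{behind}
\end{equation}
The gradients of $\phi$ and $\phi^*$ are antiperiodic, that is, they change sign under $t\to t+i\pi$.

The signs in (\ref{signs}) give an inequality along the characteristics $t=\alpha+x$. Put
\[
Y(\alpha,x)=\phi(\alpha+x,x),\qquad Q(\alpha,x)=(\phi_t-\phi_x)(\alpha+x,x),
\]
and let $q_n=e^{nx}(nb_n-b_n')$ and $s_n\ge0$ be the coefficients of $e^{n\alpha}$ in $Q$ and $\sinh Y$. Eq.~(\ref{sinh}) gives $q_n'=\beta e^{nx}b_n'-ms_n$. The first term on the right is at most $|\beta|q_n$ in modulus. At a break point $q_n$ changes by a factor bounded above and below uniformly in $n$, and $q_n\to0$ as $x\to\infty$. Hence
\begin{equation}
C^{-1}\int_x^\infty\sinh Y(\alpha,x')\,dx'\le Q(\alpha,x)\le C\int_x^\infty\sinh Y(\alpha,x')\,dx'. \label{Q}
\end{equation}
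In particular
\begin{equation}
0\le Y_\alpha(\alpha,x')\le Q(\alpha,x')\le CQ(\alpha,x)\qquad\text{for }x'\ge x. \label{mono}
\end{equation}
Both relations hold separately for the coefficient of each $e^{n\alpha}$, so they can be used before the series are known to converge.

\subsection{Evolution along the chain at complex times}
We regard $x$ as the evolution variable. Along the characteristics $t\pm x=$ const the imaginary part of $t$ does not change. Thus, for $D\subset\mathbb C$, the domain of dependence of $D\times\{x_1\}$ on the line $x=x_2$ is
\[
\Delta=\{(t+s,x):\ t\in D,\ s\in\mathbb R,\ |s|\le|x-x_1|,\ x\text{ between }x_1\text{ and }x_2\}.
\]
We call its section at $x_2$ the base. We use two standard properties of the semilinear wave equation in one dimension.

\emph{Uniqueness.} Two solutions with the same Cauchy data on the base agree in $\Delta$. For weak solutions of locally finite energy we use this only when they agree near the base. Break points are crossed by the continuity of $u$ and $\rho u_x$.

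\emph{Stability.} Let $D$ be compact and convex. Let $\Phi$ solve $\Phi_{xx}-\Phi_{tt}=F(x,\Phi,\Phi_x)$ near $\Delta$ and be holomorphic in $t$. Let $F_j\to F$ locally uniformly, with $F_j$ continuous and entire in the last two arguments. Let holomorphic Cauchy data converge to those of $\Phi$ near the base. Then for large $j$ the equation with $F_j$ has a solution in $\Delta$ with these data. It is holomorphic in $t$ and converges to $\Phi$ together with its first derivatives. This follows by Picard iteration of d'Alembert's formula for the difference, in a supremum norm with weight $e^{-C|x-x_2|}$.

\subsection{The size of the singular set}
For $c\in\mathbb R$ and $0<r\le1$ let
\[
\Omega(c,r)=\{t:\ |t-c-i\pi n|>r\text{ for all }n\in\mathbb Z\}.
\]
A \emph{continuation} at $x$, with centre $c$ and radius $r$, is a bounded holomorphic extension of $(\phi_t,\rho\phi_x)(\cdot,x)$ to $\Omega(c,r)$ such that
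\begin{equation}
\oint_{|t-c|=3r/2}\phi_t\,dt=-4\pi i. \label{period}
\end{equation}
Then $\phi$ extends modulo $4\pi i$, and $e^{\pm\phi}$ are single-valued. We call the continuation \emph{tight} if $|\phi_t|$ and $|\rho\phi_x|$ are at most $A_0/r$, where
\[
A_0=3\sup\rho\sqrt{1+m}\ \ge\ 3/v .
\]
Let $R(x)$ be the infimum of the radii of the tight continuations at $x$, with $R(x)=\infty$ if there is none.

Two continuations at the same $x$ agree on their common domain, which is connected. Their closed discs $|t-c|\le r$ must intersect, since otherwise Cauchy's theorem would contradict (\ref{period}).

Put $d(t)=\min\{1,{\rm dist}(t,c+i\pi\mathbb Z)\}$. If $g$ is bounded, holomorphic and antiperiodic in $\Omega(c,r)$, the residue theorem in a period strip gives, outside the circles of radius $3r/2$,
\[
g(t)=\frac1{2\pi i}\oint_{|t'-c|=3r/2}\frac{g(t')\,dt'}{\sinh(t-t')}.
\]
Thus $g$ decays as $\re t\to\pm\infty$. By the maximum principle, tightness need only be checked on the circle $|t-c|=r$. For a tight continuation and $d(t)\ge2r$ the formula yields
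\begin{equation}
|\nabla\phi|\le\frac Cd,\qquad \phi_t=\frac2{\sinh(c-t)}+O\Big(\frac{r\,e^{-|\re t-c|}}{d^2}\Big). \label{far}
\end{equation}
We integrate the second relation from $-\infty$ along the nearest line $\im t\in\pi/2+\pi\mathbb Z$ and then vertically. This gives
\begin{equation}
\phi=\phi_0(t-c)+O(r/d),\qquad \phi_0(t)=4\artanh e^{t}=2\log\coth(-t/2). \label{far2}
\end{equation}

Suppose that $R=0$ on a half-line $(-\infty,x_0)$. At each of its points the centres converge as the radii shrink, so that $\phi=\phi_0(t-c(x))$ with $b_1=4e^{-c}$. Since $\phi_0''=\sinh\phi_0$, Eq.~(\ref{sinh}) becomes
\[
(c'^2-1-m)\phi_0''-\rho^{-1}(\rho c')'\phi_0'=0.
\]
Hence $c'^2=1+m$, and the continuous function $\rho c'$ is constant. It is positive by (\ref{signs}), and its limit at $-\infty$ is $1/v$. We have shown that
\begin{equation}
R=0\text{ on }(-\infty,x_0)\ \Longrightarrow\ \phi=\phi_0(t-c(x)),\quad \rho c'=\rho\sqrt{1+m}=\frac1v\ \text{ there}. \label{Rzero}
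\end{equation}

We also need the following \emph{propagation property}. There is a constant $C_0$ with this effect. Let $(c,r)$ be a tight continuation at $x$, let no break point lie strictly between $x$ and $x'$, and let
\begin{equation}
r'=C_0(r+|x'-x|)\le1. \label{prop}
\end{equation}
Then there is a continuation $(c,r')$ at $x'$. As $x'$ varies these continuations solve (\ref{sinh}) and satisfy $|\nabla\phi|\le C/d$.

To see this, fix $t$ with $d=d(t)\ge4r$ and consider $\psi(s,y)=\phi(t+sd,x+yd)-\phi(t,x)$. By (\ref{far}) its Cauchy data at $y=0$ are uniformly bounded for $|s|<1/2$. The coefficients of $e^{\pm\psi}$ in its equation are $\pm\frac12md^2e^{\pm\phi(t,x)}$, which are bounded by (\ref{far2}). Picard iteration therefore gives a holomorphic solution with uniformly bounded gradient for $|s|<1/4$, $|y|\le1/C_0$. By uniqueness these local solutions fit together and agree with (\ref{series}) when $\re t$ is very negative. The increment $\phi(t,x')-\phi(t,x)$ does not depend on the branch of $\phi$, so (\ref{period}) is preserved.

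\subsection{Behaviour far to the left}
We show that
\begin{equation}
R(x)\to0\qquad\text{as }x\to-\infty. \label{left}
\end{equation}
Let $x_j\to-\infty$, and move the origin to the point $(x_j/v+\tau_-,x_j)$. By (\ref{signs}) and (\ref{behind}), the translates of $\phi$ and $\phi^*$ are bounded with their derivatives in $\re(t-x/v)<-C$ and $\re(t-x/v)>C$ respectively. By (\ref{expo}) they converge to $\phi_0(t-x/v)$ on the line $\im t=\pi/2$. By Vitali's theorem and Eq.~(\ref{sinh}) they converge, with their first derivatives, locally uniformly in these two regions.

We apply stability to $\phi$ with the base at $x=\Lambda$. The set $D$ may be any compact convex subset of the half-plane $\re t<0$ or of the strip $0<\im t<\pi$ at $x=0$. Indeed, since $v<1$, its domain of dependence avoids the singularities $t=x/v+i\pi n$, and for large $\Lambda$ its base lies in the region of convergence. In the same way, with the base at $x=-\Lambda$, the function $\phi^*$ extends to compact subsets of $\re t>0$.

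By uniqueness the solution in the strip equals $iu(t-i\pi/2,\cdot)$ on the line $\im t=\pi/2$. It therefore joins $\phi$ to $\phi^*$. By antiperiodicity, for any fixed $r$ and all large $j$, the gradient of $\phi$ at $x=0$ extends boundedly to the closure of $\Omega(0,r)$. The integral of $\phi_t$ along $\im t=\pm\pi/2$ is $\pm2\pi i$, which gives (\ref{period}). On $|t|=r$ the limits of $|\phi_t|$ and $|\rho\phi_x|$ are at most $2/(v|\sinh t|)$, which is less than $A_0/r$ for small $r$. This proves (\ref{left}).

\subsection{Rescaling and the Liouville equation}
Given real $c_j$, $x_j$ and scales $r_j\to0$, put
\begin{equation}
\Phi_j(t,x)=\phi(c_j+r_jt,\,x_j+r_jx)+2\log r_j. \label{resc}
\end{equation}
Then $\Phi_{j,xx}+r_j\beta\Phi_{j,x}-\Phi_{j,tt}=\frac12m(e^{\Phi_j}-r_j^4e^{-\Phi_j})$. We use this on rescaled intervals that have no interior break point and on which $\rho$ and $m$ tend to constants $\rho_0$ and $m_0$. The limit is the Liouville equation
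\begin{equation}
\Phi_{xx}-\Phi_{tt}=\tfrac12m_0e^{\Phi}, \label{liou}
\end{equation}
which has the solution
\begin{equation}
P(t,x)=\log\frac4{(kx-t)^2},\qquad k=\sqrt{1+m_0}>1. \label{pole}
\end{equation}

The following criterion will be used twice. Suppose that the rescaled interval is $[-\Lambda_-,\Lambda_+]$, with $\Lambda_\pm>0$, and that:

(a) at one of its points there is a tight continuation whose rescaled centre and radius stay bounded. By (\ref{prop}), $\Phi_j$ is then defined throughout the interval for $C<|t|<1/r_j$. We call it the outer solution.

(b) for some $\eta>0$, the Cauchy data of the outer solution at $x=\Lambda_+$ and at $x=-\Lambda_-$ extend holomorphically, and converge to those of $P$, on compact subsets of $\re t<\Lambda_+$ and of $\re t>-\Lambda_--\eta$ respectively.

Then
\begin{equation}
R(x_j)=o(r_j). \label{fill}
\end{equation}

To prove this, we cover the punctured plane $t\ne0$ at $x=0$ by the four convex sets
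\[
\{\re t<0\},\qquad\{\re t>0\},\qquad\{\re t>-\eta,\ \pm\im t>0\}.
\]
We apply stability to compact convex subsets of the first with the base at $\Lambda_+$, and of the other three with the base at $-\Lambda_-$. Since $k>1$, the domains of dependence avoid the line $t=kx$. Each of the four solutions agrees with the outer solution where $|t|$ is large. Every nonempty intersection of two of the sets is convex and unbounded, so the gradients agree on the overlaps.

Thus $\nabla\Phi_j(\cdot,0)$ extends, for large $j$, to any given compact annulus about $t=0$, and it converges there to $\nabla P$. On a circle $|t|=r$ we have $|P_t|=2/r$ and $|\rho_0P_x|=2\rho_0k/r$, both less than $A_0/r$. So for each $r>0$ and all large $j$ there is a tight continuation of radius $rr_j$ at $x_j$. This is (\ref{fill}).

\subsection{Behaviour at the end of a matched region}
Suppose that $R=0$ on $(-\infty,x_0)$ with $x_0$ finite. We show that
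\begin{equation}
R(x)=o(x-x_0)\qquad\text{as }x\downarrow x_0. \label{edge}
\end{equation}
By (\ref{Rzero}) and the continuity of $b_n$ and $\rho b_n'$, we may translate so that $x_0=0$ and
\[
\phi(t,0)=\phi_0(t),\qquad \phi_x(t,0+)=-\kappa\phi_0'(t),\qquad \kappa=1/(v\rho_0).
\]
Here $\rho_0$ and $m_0$ are the limits from the right. In particular there are tight continuations of every small radius at $x=0$. Put $\Phi_r(t,x)=\phi(rt,rx)+2\log r$ for $x\ge0$.

\emph{The limit in the region $\re t<x$.} Since $Q(\alpha,0+)\le C/|\alpha|$ for $\alpha<0$, Eq.~(\ref{mono}) shows that the series (\ref{series}) converges for $\re t<x$, with $|\nabla\phi|\le C/(x-\re t)$. The $\Phi_r$ and their gradients are therefore locally bounded in this region, up to $x=0$. So are their second derivatives, by Cauchy's estimates and the equation. Any limit $\Phi$ as $r\to0$ solves (\ref{liou}) with
\[
\Phi(t,0)=\log(4/t^2),\qquad\Phi_x(t,0)=2\kappa/t .
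\]
Let $\partial=\partial_x+\partial_t$. Eq.~(\ref{liou}) implies that $S=\partial^2\Phi-\frac12(\partial\Phi)^2$ depends only on $t+x$. Computing it at $x=0$ we find
\[
S=\frac{2(1+m_0-\kappa^2)}{(t+x)^2}\qquad\text{for }t+x<0.
\]
But $\Phi$ is smooth near the point $(t,x)=(-1,1)$. Hence $\kappa=k$. By uniqueness $\Phi=P$ for $t<-x$, and by analyticity $\Phi=P$ in the whole region. Thus $\Phi_r\to P$ for $\re t<x$.

\emph{A bound on the characteristic $t=x$.} For any $\Lambda>0$ the convergence just proved gives
\[
\lim_{\alpha\uparrow0}|\alpha|\,Q(\alpha,\Lambda|\alpha|)=\frac{2(k+1)}{(k-1)\Lambda+1}.
\]
We take $\Lambda$ large and use (\ref{mono}). There is then an $\alpha_0>0$ such that
\[
Y_\alpha(\alpha,x)\le\frac1{2|\alpha|}\qquad\text{for }-\alpha_0\le\alpha<0,\quad x\ge\Lambda|\alpha|.
\]
By (\ref{signs}) we can fix $X>0$ with $\int_X^\infty\sinh Y(1,x)\,dx<\infty$. Let $\eta_1=\min(1/\Lambda,\alpha_0/X)$. The convergence of $\Phi_r$ also gives $e^{Y(-\eta_1x,x)}\le Cx^{-2}$ for $0<x\le X$. Integration in $\alpha$ yields
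\[
e^{Y(\alpha,x)}\le Cx^{-3/2}|\alpha|^{-1/2}\qquad\text{for }-\eta_1x\le\alpha<0,\quad 0<x\le X.
\]
We insert this in (\ref{Q}) and obtain $Y_\alpha\le C(x|\alpha|)^{-1/2}$ in the same range. This bound is integrable at $\alpha=0$. By monotone convergence,
\begin{equation}
e^{Y(0,x)}\le C_1x^{-2}\qquad\text{for }0<x\le X. \label{ray}
\end{equation}

\emph{Crossing the characteristic.} Let $Y^N$ be the sum of the terms of $Y$ with $n\le N$. The coefficients of $\sinh Y$ up to order $N$ involve only $Y^N$, and all coefficients are nonnegative. Hence (\ref{Q}) gives
\[
Y^N_\alpha(\alpha,x)\le C\int_x^\infty\sinh Y^N(\alpha,x')\,dx'.
\]
Fix $x_1\in(0,X]$ and let $\alpha$ increase from $0$, with $\alpha\le1$. As long as $e^{Y^N}\le eC_1x^{-2}$ on $[x_1,X]$, we have $Y^N_\alpha\le C_2/x_1$ there, with $C_2$ independent of $N$ and $x_1$. By (\ref{ray}) and continuity, the bound on $e^{Y^N}$ therefore persists up to $\alpha=\eta_2x_1$, where $\eta_2=\min(1/X,1/(2C_2))$. We let $N\to\infty$ and use (\ref{Q}) once more. It follows that (\ref{series}) converges for $\re t\le(1+\eta_2)x$, and that $Q(\eta_2x,x)\le C/x$, for $0<x\le X$.

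The $\Phi_r$ are thus locally bounded with their gradients in $\re t<(1+\eta_2)x$, and by Vitali's theorem they converge to $P$ there. We now apply (\ref{fill}) with $x_j=r_j$ and $c_j=kr_j$, for an arbitrary sequence $r_j\downarrow0$. We take $\Lambda_-=1$, $\eta=k-1$, and $\Lambda_+$ so large that $\eta_2(1+\Lambda_+)\ge k-1$. Conditions (a) and (b) hold, and (\ref{edge}) follows.

\subsection{Collapse of the singular set}
Let either $x_0=-\infty$, or $x_0$ be finite and (\ref{edge}) hold. We show that $R=0$ on some interval $(x_0,x_1)$.

Otherwise there are points $x_j'\downarrow x_0$ with $R(x_j')>0$. Put $l_j=\min\{1,(x_j'-x_0)/2\}$ and $J_j=[x_j'-l_j,x_j'+l_j]$. For large $j$ the interval $J_j$ contains no break point. By (\ref{left}) or (\ref{edge}), $\varepsilon_j=l_j^{-1}\sup_{J_j}R\to0$. Let $\Lambda_j=\varepsilon_j^{-1/2}$.

Starting from $x_j'$, we move from a point $x$ to a point within distance $\Lambda_jR(x)$ at which $R>2R(x)$, whenever there is one. The total displacement is at most $2\Lambda_j\varepsilon_jl_j=o(l_j)$, and the process stops because $R$ is bounded on $J_j$. We obtain points $x_j$ with
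\[
r_j=R(x_j)>0,\qquad R(x)\le2r_j\quad\text{for }|x-x_j|\le\Lambda_jr_j .
\]
At each point of this interval we choose a tight continuation of radius at most $3r_j$. We rescale as in (\ref{resc}), with $c_j$ the centre chosen at $x_j$.

By (\ref{prop}) and the intersection of discs, the rescaled centres satisfy $|c_j(x)-c_j(x')|\le C(1+|x-x'|)$ for fixed $x,x'$ and large $j$. Along a subsequence they converge at every integer $x$. Let $c(x)$ interpolate the limits linearly. By the propagation property the $\Phi_j$ solve the rescaled equation, with locally bounded gradients, on compact subsets of $|t-c(x)|>C$. By (\ref{far2}), a further subsequence converges to a solution of (\ref{liou}) with
\[
\Phi=\log\frac4{(t-c(x))^2}+O\Big(\frac1{|t-c(x)|}\Big)\qquad\text{for }|t-c(x)|>C,
\]
uniformly for $x\in\mathbb R$.

The remainder is single-valued by (\ref{period}), and its Laurent coefficients are real because the $b_n$ are. A bounded real shift of the centre removes the first coefficient, so that
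\begin{equation}
\Phi=W(\xi,x)=\log\frac4{\xi^2}+\sum_{n\ge2}a_n(x)\xi^{-n},\qquad \xi=t-T(x),\quad |a_n|\le C^n. \label{laur}
\end{equation}
The functions $T$ and $a_n$ are given by contour integrals and are therefore $C^2$. Eq.~(\ref{liou}) becomes
\[
W_{xx}-2T'W_{x\xi}-T''W_\xi+(T'^2-1)W_{\xi\xi}=\frac{2m_0}{\xi^2}\exp\sum_{n\ge2}a_n\xi^{-n}.
\]
The coefficient of $\xi^{-1}$ gives $T''=0$. That of $\xi^{-2}$ gives $a_2''=2(1+m_0-T'^2)$. Since $a_2$ is bounded on $\mathbb R$, it is constant and $T'=\pm k$. For $n\ge3$ the coefficient of $\xi^{-n}$ expresses $a_n''$ as a polynomial in $a_{n-1}'$ and the $a_l$ with $l\le n-2$. By induction and boundedness every $a_n$ is constant. If $a_n$ were the first nonzero one, the coefficient of $\xi^{-n-2}$ would give $m_0n(n+1)a_n=2m_0a_n$, which is impossible for $n\ge2$.

Thus $\Phi=P$, after a real shift of $t$ and possibly the reflection $x\to-x$, which does not affect the proof of (\ref{fill}). The convergence holds for $|t-kx|>C$. Since $k>1$, condition (b) is satisfied with $\eta=1$ and large $\Lambda_\pm$, and (a) holds at $x=0$. Hence $R(x_j)=o(r_j)$, which contradicts $R(x_j)=r_j$.

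\subsection{Velocity and width of the emerging soliton}
We can now complete the proof. By section 3.7 with $x_0=-\infty$, the function $R$ vanishes on a half-line. If the largest such open half-line had a finite end, then (\ref{edge}) and section 3.7 would extend it. So $R\equiv0$, and (\ref{Rzero}) gives the matching condition (\ref{match2}). By (\ref{series}), $u$ coincides with a solution (\ref{exact}) for $\tau<-C$. Since $v<1$, every point has a domain of dependence whose base lies in that region, so the two solutions coincide everywhere. Conversely, (\ref{exact}) satisfies (\ref{pure}) in both limits, because $\int_0^z(f^{-1}-1)\,dz'$ converges as $z\to\pm\infty$. This proves (i). Part (ii) is proved in Appendix C.

In the situation of (iii) the total energy is $8\gamma$. The energy in $|z-y(t)|<L$ tends to $8\gamma'=8(1-v'^2)^{-1/2}$ as first $t\to\infty$ and then $L\to\infty$. Hence $|v'|\le v$. If equality held, the energy outside this window would tend to zero in the same limit. On a half-line, small energy keeps $\Psi$ close to its vacuum value and controls the $H^1\times L^2$ distance from it. The solution would then be a pure kink of velocity $\pm v$ as $t\to+\infty$, which (i) and (ii) exclude. So $|v'|<v$, and the width $1/\gamma'$ exceeds $1/\gamma$. The Theorem is proved.

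\section{Conclusions}
We have found all the exponentially localized, piecewise $C^1$ inhomogeneities of the plane-base rotator model that an open state can cross without loss. They are those which satisfy $f[v^2I+(1-v^2)h]\equiv1$. No expansion in the strength or the slowness of the inhomogeneity enters the proof, so the result covers strong defects, abrupt changes of sequence and arbitrarily slow kinks.

If only one of the three coefficients varies, the matching condition fails at every speed. This includes the stacking profile $f=1+\epsilon\sech z$ of \cite{DV} for every nonzero $\epsilon>-1$, and a periodic tract of any finite length and any amplitude that keeps $f$ positive. A lasting gain of speed is therefore impossible. An open state that leaves such a region, in either direction, is strictly slower than the incident one and extends over more base pairs.

When several coefficients vary, their effects can cancel, but in general at one speed only. Indeed, (\ref{match}) can be written as $v^2(fI-1)+(1-v^2)(fh-1)=0$. If it holds at two speeds, then $fI=fh=1$, and the coordinate $\int dz/f$ turns (\ref{model}) into the homogeneous sine-Gordon equation. Every other chain is transparent to at most one speed.

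The Theorem does not give the amount of energy lost, and it does not decide whether a given kink escapes or is captured. Periodic sequences of infinite length and the effects of discreteness also lie outside its scope.

\appendix
\section{Derivation of the estimate (\ref{expo}) by a B\"acklund transformation}
In the Appendices we use the original units of Eq.~(\ref{ueq}). We first show that convergence to a pure kink of nonzero velocity is always exponentially fast. By the transformations $t\to-t$ and $(x,u)\to(-x,2\pi-u)$, it is enough to treat $v>0$ and $t\to+\infty$.

Let $D(t)$ be the distance in (\ref{pure}) and $y(t)$ a minimizing translation. Since $\|\Psi_t+v\Psi_z\|_{L^2}\le CD$, we have for large $t$
\begin{equation}
|y(t+s)-y(t)-vs|\le C\sup_{[t,t+1]}D\qquad(0\le s\le1). \label{path}
\end{equation}
Hence $y(t)/t\to v$. At $+\infty$ the difference $x-z$ tends to a constant and $dx/dz\to1$, so (\ref{pure}) also holds in the variable $x$. From now on $D$ and $y$ refer to $x$, and (\ref{path}) remains valid.

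Choose smooth functions $\chi_1,\chi_2\ge0$ of $x/t$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_2=0$ for $x\le vt/4$ and $\chi_2=1$ for $x\ge vt/2$. Put $U=\chi_2(2\pi-u)$ and $V=\chi_1(2\pi-u)$. In the energy norm $U$ approaches $K(\gamma(x-y))$ and $V$ tends to zero. The function
\[
F=U_{tt}-U_{xx}+\sin U
\]
is bounded in $L^2$, and its $L^2$ norm on $x\ge vt/2$ is $O(e^{-\delta t})$.

For $w\in H^1$ and $\theta\in\mathbb R$ put $S_\pm=e^{\mp\theta}\sin\frac{U\pm w}2$. At each large time we solve
\begin{equation}
U_t=w_x+S_+-S_- \label{back}
\end{equation}
for $(w,\theta)$ near $(0,\theta_v)$, where $\tanh\theta_v=v$, and we define $q=U_x-S_+-S_-$. For the exact kink the solution is $w=q=0$, $\theta=\theta_v$. The linearization of the right side of (\ref{back}) at that point is
\[
(w_1,\theta_1)\mapsto w_{1,x}-\gamma\tanh(\gamma(x-y))\,w_1-2\gamma\theta_1\sech(\gamma(x-y)).
\]
The operator acting on $w_1$ maps $H^1$ bijectively onto the orthogonal complement of $\sech(\gamma(x-y))$ in $L^2$. So the implicit function theorem applies, and $(w,q,\theta)\to(0,0,\theta_v)$ in $H^1\times L^2\times\mathbb R$.

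We differentiate (\ref{back}) in $t$ and the definition of $q$ in $x$, and combine the two results. This gives
\[
(\partial_x+\Gamma)(w_t-q)=F+\dot\theta\,(S_++S_-),\qquad
\Gamma=\tfrac12e^{-\theta}\cos\tfrac{U+w}2+\tfrac12e^{\theta}\cos\tfrac{U-w}2 .
\]
Since $\Gamma=-\gamma\tanh(\gamma(x-y))+o(1)$ uniformly, the integrating factor $J=\exp\int_y^x\Gamma$ is at most $Ce^{-|x-y|/2}$. Hence
\[
\dot\theta\int J(S_++S_-)\,dx=-\int JF\,dx .
\]
For solutions of finite energy this identity is obtained by mollifying $U$ in $x$ and passing to the limit. The integral on the left tends to $4$, and the right side is $O(e^{-\delta t})$. Thus $\theta-\theta_v=O(e^{-\delta t})$.

Let $E_0$ be the energy of the homogeneous chain. By (\ref{back}) and the definition of $q$, the energy densities of $(U,U_t)$ and $(w,q)$ differ by the $x$-derivative of $-4\Gamma$. Therefore
\[
E_0(U,U_t)=8\cosh\theta+E_0(w,q).
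\]
In the zone $vt/4<x<vt/2$ the energy norm of $2\pi-u$ is $O(D+e^{-\delta t})$, and the derivatives of $\chi_1,\chi_2$ are $O(1/t)$. Since $\chi_1^2+\chi_2^2=1$, it follows that
\[
8\gamma=E(u,u_t)=E_0(U,U_t)+E(V,V_t)+o(1)D^2+O(e^{-\delta t}).
\]
Near the vacuum both energies control the square of the $H^1\times L^2$ norm, so
\begin{equation}
\|(w,q)\|+\|(V,V_t)\|\le o(1)D+Ce^{-\delta t}. \label{coer}
\end{equation}

Conversely, the $L^2$ norms of $U_x-2\gamma\sin\frac U2$ and $U_t+2\mu\sin\frac U2$ are at most $C\|(w,q)\|+Ce^{-\delta t}$. Choose $y'=y+o(1)$ with $U(y')=\pi$. The difference $\psi=U-K(\gamma(x-y'))$ vanishes at $y'$ and satisfies
\[
\psi_x=[-\gamma\tanh(\gamma(x-y'))+o(1)]\psi+\big(U_x-2\gamma\sin\tfrac U2\big).
\]
Integration outwards from $y'$ bounds $\|\psi\|_{H^1}$ by a constant times the $L^2$ norm of the last term. Also $2\pi-u-U=\chi_1V/(1+\chi_2)$. Therefore
\[
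D\le C\big(\|(w,q)\|+\|(V,V_t)\|+e^{-\delta t}\big).
\]
With (\ref{coer}) this gives $D\le Ce^{-\delta t}$. By (\ref{path}), $y(t)-vt$ converges exponentially.

We apply this in both time directions. It proves (\ref{expo}) for $|x|\le4|t|$, because for $xt\le0$ both limiting kinks are exponentially close to the same vacuum. Now let $x\ge4|t|$. Energy propagates with speed at most one, so the energy in $[x,\infty)$ at time $t$ is at most the energy in $[0,\infty)$ at time $-x/2$. The latter is $O(e^{-\delta x})$, and hence $|u(t,x)|\le Ce^{-\delta x}$. The region $x\le-4|t|$ is treated symmetrically, and (\ref{expo}) follows.

For an elastically reflected solution the kink lies at $x\approx-v|t|$ in both limits, and the same argument gives
\begin{equation}
|u|\le Ce^{-\delta(|t|+x)}\qquad\text{for }x\ge0. \label{refl}
\end{equation}

\section{Derivation of the series (\ref{series}) by the Laplace transform}
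Put $N=m(\sin u-u)$ and $\hat u(p,x)=\int_{\mathbb R}e^{-pt}u\,dt$. By (\ref{expo}), $u$ is bounded and $|u|\le Ce^{\nu_0\tau}$, where $\nu_0<\mu$ may be taken as the rate in (\ref{expo}). For $0<\re p<\nu_0$ we then have
\begin{equation}
L_p\hat u=\hat N,\qquad L_p=\rho^{-1}\partial_x\rho\,\partial_x-p^2-m. \label{Lp}
\end{equation}

For $\re p>0$ let $\ell=\sqrt{1+p^2}$ with $\re\ell>0$. Let $j_\pm(p,x)$ be the Jost solutions of $L_pj=0$, which behave as $e^{\mp\ell x}$ at $\pm\infty$. They are holomorphic in $p$. The functions $e^{\pm\ell x}j_\pm$ and $e^{\pm\ell x}j_\pm'$ converge exponentially at both ends of the line, locally uniformly in $p$. Write $[a,b]=\rho(ab'-a'b)$. The Wronskian $[j_-,j_+]$ does not vanish, because $-p^2$ cannot be an eigenvalue of the positive operator $-\rho^{-1}\partial_x\rho\,\partial_x+m$.

Let $G_p(\cdot,x')$ be the solution of $L_pG=0$ with $G=0$ and $\partial_xG=-1$ at $x=x'$. Gronwall's inequality for $\sqrt\rho\,(\partial_xG\pm\ell G)$ gives
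\begin{equation}
|\ell G_p|+|\partial_xG_p|\le Ce^{(x'-x)\re\ell}\qquad\text{for }x\le x',\quad|\ell|\ge\mu. \label{G}
\end{equation}
Finally put $\sigma=\ell-p/v$. Writing $p=\sinh(\alpha+i\vartheta)$ with $\alpha>0$ and $|\vartheta|<\pi/2$, we find
\[
\re\sigma=\cos\vartheta\,(\cosh\alpha-v^{-1}\sinh\alpha),\qquad \re p\le\re\ell\le\sqrt{1+(\re p)^2}.
\]
So $\re\sigma$ vanishes on the half-ellipse $p=\mu\cos\vartheta+i\gamma\sin\vartheta$. It is positive inside and negative outside. The only zero of $\sigma$ is a simple zero at $p=\mu$.

\emph{Continuation of $\hat u$.} Suppose that $|u|\le Ce^{\nu\tau}$ with $\nu_0\le\nu<\mu$. With $A=[j_-,\hat u]$ and $B=[j_+,\hat u]$ we have
\[
\hat u=\frac{Aj_+-Bj_-}{[j_-,j_+]},\qquad A'=\rho j_-\hat N,\qquad B'=\rho j_+\hat N .
\]
For $0<\re p<\nu_0$, Eqs.~(\ref{expo}) and (\ref{Lp}) show that $e^{px/v}\hat u$ and $e^{px/v}\hat u'$ have finite limits as $x\to\pm\infty$. Hence $B=-\int_x^\infty\rho j_+\hat N$, and $e^{-\sigma x}A$ has finite limits.

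By (\ref{expo}), $N$ differs from its limiting profile on each half-line by at most $Ce^{-\delta|x|}\min(1,e^{2\nu\tau})$. So $\hat N$ and $B$ are holomorphic in the strip $0<\re p<2\nu$, and there
\[
\rho j_-\hat N=e^{\sigma x}\big[g_\pm(p)+O(e^{-\delta|x|})\big]\qquad\text{for }\pm x\ge0,
\]
locally uniformly in $p$, with $g_\pm$ holomorphic. Define two primitives of this function by
\[
A_\pm=\frac{g_\pm e^{\sigma x}}\sigma+\int_{\pm\infty}^x\big(\rho j_-\hat N-g_\pm e^{\sigma x'}\big)dx'.
\]
The function $A_\pm$ is meromorphic near the part of the strip where $\pm\re\sigma\le0$. There $e^{-\sigma x}A_\pm$ has a finite limit as $x\to\pm\infty$, provided $p\ne\mu$.

If in addition $\re p<\nu_0$, then $A-A_\pm$ is a constant whose product with $e^{-\sigma x}$ has a finite limit as $x\to\pm\infty$. That constant must be zero. Thus $A_+=A_-$ along the two ends of the half-ellipse. By the identity theorem they agree near all of its part in the strip. Together they continue $A$, and hence $\hat u$, to the whole strip. The only singularity of $\hat u$ is at most a simple pole at $p=\mu$, whose residue is a constant multiple of $j_+(\mu,x)$.

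On compact sets avoiding $\mu$, the function $e^{px/v}\hat u$ is bounded uniformly in $x$. Near the ellipse this follows by using $A_\pm$ for $\pm x\ge0$. Away from the ellipse it follows from $A=\int_{\pm\infty}^x\rho j_-\hat N$, with the upper sign outside. In particular, outside the ellipse
\begin{equation}
\hat u(p,x)=\int_x^\infty G_p(x,x')\hat N(p,x')\,dx'. \label{volt}
\end{equation}
By Plancherel's theorem $e^{px/v}\hat N$ is bounded in $L^2$ on vertical lines, uniformly in $x$. Since $\re\ell\to\re p$ as $|\im p|\to\infty$, Eqs.~(\ref{G}) and (\ref{volt}) show that $e^{px/v}\hat u=O(1/|p|)$. By the Cauchy--Schwarz inequality they also show that it is bounded in $L^1$ on each vertical line avoiding $\mu$.

We may therefore shift the contour in the inversion formula. This gives $|u|\le Ce^{\nu'\tau}$ for every positive $\nu'<\min(2\nu,\mu)$. After finitely many repetitions we have $2\nu>\mu$, and we can shift the contour across the pole to a line $\re p=\lambda>\mu$. The result is
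\begin{equation}
u=b_1(x)e^{\mu t}+{\cal G}N,\qquad {\cal G}N=O(e^{\lambda\tau}), \label{int}
\end{equation}
where ${\cal G}$ is the operator defined by (\ref{volt}) on that line. Letting $x\to\infty$ at fixed $\tau$ and comparing with (\ref{expo}), we find $b_1=4e^{-\mu\tau_+}j_+(\mu,\cdot)$.

\emph{Construction of the series.} For real $p>0$ the equation $(\rho j')'=\rho(p^2+m)j$ shows that $j_+>0$ and $j_+'<0$, and that $G_p\ge0$ and $\partial_xG_p\le0$ for $x\le x'$. With $\phi=\sum b_ne^{n\mu t}$ we define recursively, for odd $n\ge3$,
\[
b_n(x)=\int_x^\infty G_{n\mu}(x,x')\,m(x')\,[\sinh\phi-\phi]_n(x')\,dx'.
\]
Here $[\,\cdot\,]_n$ is the coefficient of $e^{n\mu t}$, a polynomial with nonnegative coefficients in the earlier $b_l$. Hence $b_n\ge0$ and $b_n'\le0$.

For $n\ge3$ we have $n\gamma-\sqrt{1+n^2\mu^2}\ge\delta$. By (\ref{G}), the series $M(\zeta)=\sum\zeta^n\sup_xe^{n\gamma x}(b_n+|b_n'|)$ is majorized by the solution of $M=C\zeta+C(\sinh M-M)$ that vanishes at $\zeta=0$. That solution is holomorphic near $0$. This proves (\ref{signs}), in the units of section 3. By construction $\phi$ solves (\ref{sinh}).

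It remains to identify $u$ with the real function $\tilde u=-i\phi(t+i\pi/(2\mu),x)$. The kernel $e^{p(x-x')/v}G_p(x,x')$ is holomorphic and bounded by $Ce^{-\delta(x'-x)}$ in the half-plane $\re p\ge\lambda$. So ${\cal G}$ is bounded in the norm $\sup_x\|e^{-\lambda\tau}\,\cdot\,\|_{L^2(dt)}$. By the Paley--Wiener theorem it is causal: its output for $\tau<-\tau_0$ depends only on its input there. In that region it maps $g(x)e^{n\mu t}$ to $e^{n\mu t}\int_x^\infty G_{n\mu}g$, when $n\ge3$ and $g=O(e^{-n\gamma x})$.

Thus $u$ and $\tilde u$ both solve (\ref{int}) for $\tau<-\tau_0$. Their difference has finite norm, and both are $O(e^{\mu\tau})$. The nonlinearity is cubic, so its Lipschitz constant in this region is $O(e^{-2\mu\tau_0})$. For large $\tau_0$ it follows that $u=\tilde u$, which is (\ref{series}).

\section{Absence of elastic reflection}
An elastically reflected solution satisfies (\ref{refl}). Suppose that $|u|\le Ce^{-\nu x}$ for $x\ge0$ and some $\nu>0$. With the fixed $\delta$ of (\ref{refl}) we then have $|N|\le Ce^{-\delta|t|}e^{-(2\nu+\delta)x}$. We take $p=i\omega$ with $\omega$ real, and $\re\ell\ge0$. The usual Volterra estimate gives
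\[
|G_p(x,x')|\le\frac{C(1+x'-x)}{1+|\omega|}\,e^{(x'-x)\re\ell}\qquad\text{for }0\le x\le x'.
\]
For $|\omega|>1$ no nonzero solution of $L_pj=0$ decays at $+\infty$, so (\ref{volt}) holds. Both of its sides are analytic in $\omega$, and it therefore holds whenever $\re\ell<2\nu+\delta$. When $\ell$ is real and $\ell\ge2\nu+\delta/2$, the function $e^{-2\nu x}$ is a strict supersolution of $-L_p$ for large $x$, and the maximum principle gives $|\hat u|\le Ce^{-2\nu x}$.

These two ranges cover all $\omega$. With Plancherel's theorem they bound the $L^1$ and $L^2$ norms of $\hat u$ in $\omega$ by $Ce^{-2\nu x}$. Thus $\nu$ can be doubled, and we may assume that $\nu>1$. Then (\ref{volt}) holds for all $\omega$, and the bounded function $H(x)=e^{2x}\|u(\cdot,x)\|_{L^2(dt)}$ satisfies
\[
H(x)\le C\int_x^\infty e^{-2\nu x'}H(x')\,dx' .
\]
By Gronwall's inequality $u=0$ for $x\ge0$. By the uniqueness property of section 3.2, $u=0$ everywhere. This contradicts (\ref{pure}) and proves part (ii) of the Theorem.

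\end{document}
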